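\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\hat p}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal time scale and radiation reaction for particles
coupled to a quantized scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

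\begin{document}
\maketitle

\begin{abstract}
We study $N$ heavy particles, with velocities of order $\ep$, in the massless
Nelson model with an ultraviolet cutoff and no infrared cutoff. Time is measured
on the scale of the particle motion. Tenuta and Teufel derived dressed subspaces
and a Darwin Hamiltonian, with errors that are small for $t\ll\ep^{-1}$. We
construct subspaces which are invariant up to $\ep\sqrt{1+|t|}$, and show that the
Darwin dynamics gives the reduced density matrix up to $\ep^2(1+|t|)$ in trace
norm. This holds for any fixed number of photons and without logarithms. The
resulting time scale $\ep^{-2}$ is optimal: beyond it no unitary dynamics of the
particles is accurate.

We also prove that the next correction is dissipative. At order $\ep^3$,
macroscopic observables feel the Abraham--Lorentz force. For bound systems the
Larmor formula holds up to the times of order $\ep^{-3}$ on which it predicts an
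energy loss of order one. The main tools are the pull-through formula and a local
decay estimate for the interacting dynamics.
\end{abstract}

\section{Introduction}

Slow classical charges obey three effective laws, at successive orders in $v/c$.
The leading one is the Coulomb dynamics. The second order adds a mass
renormalization and the Darwin interaction. The third order adds radiation
damping. For the Abraham model these laws were derived by Kunze and Spohn
\cite{KS1,KS2}; see also \cite{Sp}.

For a quantized scalar field the leading order is due to Teufel \cite{Te1} and the
second order to Tenuta and Teufel \cite{TT}. Two questions are left open by their
work. For how long is the Darwin dynamics valid? Is the next order dissipative, as
they expect? We answer both.

We use the model of \cite{TT}, which is Nelson's \cite{Ne} with particles of mass
$\ep^{-2}$. The Hilbert space is $\HH=L^2(\R^{3N})\otimes\mathscr F$, where
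$\mathscr F$ is the bosonic Fock space over $L^2(\R^3)$. We write $\Omega$ for the
vacuum and $Q_M$ for the projection onto $M$ photons. With $\p=-i\ep\nabla_x$ and
$\Hf=\int|k|a^*(k)a(k)\,dk$, the Hamiltonian is
\[
H=\tfrac12\p^2+\Hf+a(|k|v)+a^*(|k|v),\qquad
v(x,k)=\sum_{j=1}^N e_j\frac{\hat\varphi(k)}{\sqrt2\,|k|^{3/2}}\,e^{-ik\cdot x_j}.
\]
Here $\hat\varphi=(2\pi)^{-3/2}$ for $|k|<\Lambda$ and $\hat\varphi=0$ otherwise.
The charges $e_j\in\R$ are arbitrary and fixed. The evolution is $e^{-itH/\ep}$.
Put $\kappa=k/|k|$, $\ell=\log(1/\ep)$ and
$\|\Psi\|_n=\|(1+\p^2+\Hf)^n\Psi\|$. The Darwin Hamiltonian is
\begin{equation}\label{heff}
\He=\tfrac12\p^2+E(x)-\ep^2\sum_{j,l}\p_j\cdot G_{jl}(x)\,\p_l ,
\end{equation}
where
\[
E=-\int|k||v|^2dk,\qquad
G_{jl}=\frac{e_je_l}2\int\frac{\hat\varphi^2}{|k|^2}\,\kappa\otimes\kappa\;
e^{ik\cdot(x_j-x_l)}dk .
\]

Tenuta and Teufel construct projections onto dressed particles with $M$ real
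photons. At bounded energy these commute with the evolution up to
$C\sqrt{M+1}\,|t|\ep\sqrt\ell$. On their range, the Darwin dynamics gives the
expectation of a macroscopic observable up to
\begin{equation}\label{old}
O(\ep^{3/2}|t|)(1-\delta_{M0})+O\big(\ep^2\ell\,(|t|+t^2)\big).
\end{equation}
Both errors are small only for $|t|\ll\ep^{-1}$. Their derivation of the Larmor
formula is formal.

In section \ref{s:dress} we define a unitary dressing operator $\U$. It differs
from the one in \cite{TT} mainly in the treatment of photons with
$|k|\lesssim\ep$. Let $P_M=\U^*Q_M\U$. In all statements $\ep$ is sufficiently
small.

\begin{theorem*}[Adiabatic invariance] (See theorem \ref{t:inv}.)
For every $\chi\in C_0^\infty(\R)$ there is a $C$ such that, for all $M\ge0$ and
$t\in\R$,
\begin{equation}\label{A}
\big\|[e^{-itH/\ep},P_M]\chi(H)\big\|\le C\sqrt{M+1}\;\ep\sqrt{1+|t|}.
\end{equation}
\end{theorem*}

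For a unit vector $\Psi$ let $\Psi(t)=e^{-itH/\ep}\Psi$ and
\[
\omega_{\rm d}(t)=\tr_{\mathscr F}|\U\Psi(t)\ra\la\U\Psi(t)|,\qquad
\omega_{\rm eff}(t)=e^{-it\He/\ep}\omega_{\rm d}(0)e^{it\He/\ep}.
\]
We write $\Op$ for the $\ep$-Weyl quantization. The constant $c_\ep$ below is
defined in \eqref{K}.

\begin{theorem*}[Effective dynamics of the particles] (See theorem \ref{t:diag}.)
For every $M$ there are $C$ and $m$ such that, for all unit vectors
$\Psi\in P_M\HH$ and all $t\in\R$,
\begin{align}
\big\|\Psi(t)-\U^*e^{-it(\He+\Hf+c_\ep)/\ep}\U\Psi\big\|
&\le C\ep\sqrt{1+|t|}\,\|\Psi\|_m,\label{B1}\\
\tr\,|\omega_{\rm d}(t)-\omega_{\rm eff}(t)|
&\le C\ep^2(1+|t|)\,\|\Psi\|_m^2.\label{B2}
\end{align}
Moreover, for $b\in C_b^\infty(\R^{6N})$,
\begin{equation}\label{B3}
\big|\la\Psi(t),\Op(b)\Psi(t)\ra-\tr\big(\Op(b)\omega_{\rm eff}(t)\big)\big|
\le C_b\,\ep^2(1+|t|)\,\|\Psi\|_m^2 .
\end{equation}
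\end{theorem*}

\begin{remark}
Mixed states follow by convexity. Compared with \eqref{old}, the logarithm, the
term $t^2$ and the term $\ep^{3/2}$ are all absent. The Darwin term produces
phases of order $\ep t$. It is therefore a leading effect in the new range
$\ep^{-1}\lesssim t\ll\ep^{-2}$.
\end{remark}

\begin{remark}
The diagonal part of \eqref{heff} gives the renormalized masses
$1/m_j=1-\ep^2\tilde e_j/3$, where
$\tilde e_j=e_j^2\int\hat\varphi^2|k|^{-2}dk$. The arXiv version of \cite{TT}
prints $1+\ep^2\tilde e_j/2$ instead. At bounded times the difference is hidden by
the error \eqref{old}, but \eqref{B2} detects it.
\end{remark}

\begin{theorem*}[Optimality] (See theorem \ref{t:opt}.)
Let $N=2$, $e_1e_2>0$ and $e_1\ne e_2$. There are $c>0$ and unit vectors
$\Psi\in P_0\HH$, with every $\|\Psi\|_n$ bounded in $\ep$, such that
\begin{equation}\label{C1}
\|(1-P_0)\Psi(t)\|^2\ge c\,\ep^2t\qquad\text{for }c^{-1}\le t\le c\,\ep^{-2},
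\end{equation}
and
\begin{equation}\label{C2}
\limsup_{\ep\to0}\,\tr\,\omega_{\rm d}(\tau\ep^{-2})^2\le1-c\tau
\qquad\text{for }0<\tau\le c .
\end{equation}
\end{theorem*}

The state $\omega_{\rm d}(0)$ is pure. By \eqref{C2}, no choice of effective
Hamiltonian can extend the range of \eqref{B2}.

We turn to the third order. Let $z=(x_i-x_j)_{i<j}$. Let $\CC$ be the set of
$b\in C_b^\infty(\R^{6N})$ supported in some set $|p|+|z|\le R$. The derivatives of
the dipole moment are $\dot d=\sum e_jp_j$ and $\ddot d=-\sum e_j\nabla_{x_j}E$.
Let $\phi_t$ be the Hamiltonian flow of $h=\frac12p^2+E$, and $\phi^\ep_t$ the flow
of
\begin{equation}\label{AL}
\dot x_j=p_j+\frac{\ep^3}{12\pi}\,e_j\,\ddot d(x),\qquad
\dot p_j=-\nabla_{x_j}E(x).
\end{equation}
Eliminating $p$ gives the Abraham--Lorentz force
$\frac{\ep^3}{12\pi}e_j\frac{d}{dt}\ddot d(x)$, in the reduced form of Landau and
Lifshitz.

Let $V$ be the static dressing operator of section \ref{s:prel}. We start from
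$\Psi=V\Psi_0$, where $\Psi_0$ is a \emph{comoving dressed vacuum}. These states,
defined in section \ref{s:rad}, carry the field of charges in uniform motion.
There is one for every particle wave function with bounded energy moments. Put
$\la B\ra_t=\la\Psi(t),VBV^*\Psi(t)\ra$ and
$E_{\rm ion}=\liminf_{|z|\to\infty}E$.

\begin{theorem*}[Radiation reaction] (See theorem \ref{t:rad}.)
For $b\in\CC$ and bounded $t\ge0$,
\begin{equation}\label{D1}
\la\Op(b)\ra_t=\big\la e^{it\He/\ep}\Op(b)e^{-it\He/\ep}\big\ra_0
+\big\la\Op(b\circ\phi^\ep_t-b\circ\phi_t)\big\ra_0+O(\ep^4\ell).
\end{equation}
For $\chi\in C_0^\infty((-\infty,E_{\rm ion}))$ and $0\le t\le\ep^{-4}$,
\begin{equation}\label{D2}
\la\chi(\He)\ra_t-\la\chi(\He)\ra_0
=-\frac{\ep^3}{12\pi}\int_0^t\big\la\Op\big(\chi'(h)|\ddot d|^2\big)\big\ra_s\,ds
+O\Big(\frac{\ep^3(1+t)}{\ell}\Big).
\end{equation}
\end{theorem*}

\begin{remark}
The middle term on the right of \eqref{D1} is of order $\ep^3$. Equation
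\eqref{D2} is the Larmor formula, with the constant predicted in \cite{TT}. Its
error tends to zero on the damping time scale $t\sim\ep^{-3}$. On that scale we
obtain a balance law. We do not obtain a closed master equation for the density
matrix, and we do not remove the ultraviolet cutoff.
\end{remark}

The two long time scales have a simple origin. A particle emits photons of energy
$\ep$ at a rate $\ep^2$. The first photon appears at $t\sim\ep^{-2}$ and destroys
coherence. An energy loss of order one takes $\ep^{-1}$ photons.

The proofs do not expand the evolution in a Dyson series. We use the pull-through
formula \cite{Fr} for the full dynamics, in the representation of Arai \cite{Ar}.
Photons emitted at different times are almost orthogonal. We prove this by the
positive commutator method of Kato \cite{Ka}, with weights that move with the
particles. The generator of our dressing is that of \cite{TT}, with $1/|k|$
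replaced by $1/(|k|+\ep)$. Regularized denominators of this kind also appear in
\cite{Te1,CM1}.

We mention some related work. Tenuta \cite{Ten} extended \cite{TT} to the
Pauli--Fierz model, with the same errors. Teufel and Wachsmuth \cite{TW} computed
emission probabilities of moving molecules at bounded times. Davies \cite{Da} and
C\'ardenas and Mitrouskas \cite{CM1,CM2} treat a weak coupling limit, in which the
cloud of virtual photons is small. Radiation reaction has been obtained from
quantum field theory by formal perturbation theory, for example in \cite{HM}, and
has been studied rigorously for a harmonically bound charge in the dipole
approximation \cite{BNP}.

Section \ref{s:prel} contains preliminaries. The dressing operator is built in
section \ref{s:dress}, and the dressed Hamiltonian is computed in section
\ref{s:ham}. Section \ref{s:dec} contains the decay estimates. We apply them to
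the effective dynamics in section \ref{s:eff} and to radiation reaction in section
\ref{s:rad}.

\section{Description of the model and preliminary facts}\label{s:prel}

\subsection{Energy norms}

Let $L=1+\p^2+\Hf$, and let $\HH^n$ be the space with norm $\|\cdot\|_n$. An
operator has \emph{order} $m$ if it maps $\HH^{n+m}$ to $\HH^n$ for every real
$n$, uniformly in $\ep$. We write $B=\Or(\vartheta)$ if $B/\vartheta$ has finite
order. This class is stable under adjoints and products. For a vector,
$\Psi=\Or(\vartheta)$ means $\|\Psi\|_n\le C_n\vartheta$ for all $n\ge0$. An
object which depends on photon momenta is measured in
$L^2(dk_1\cdots dk_j;\HH^n)$, unless these momenta are explicitly fixed.

Let $g(x,k)$ vanish for $|k|>\Lambda$. We use two standard bounds, which follow by
commuting with $L$, duality and interpolation.
\begin{itemize}
\item $a^\#(g)$ has order $1/2$, with bounds given by the norms
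$\sup_x\||k|^{-1/2}\partial_x^\alpha g\|$.
\item $a^\#(g)Q_M$ has order $0$, with bounds given by
$\sqrt{M+1}\sup_x\|\partial_x^\alpha g\|$.
\end{itemize}
In particular $\|(H+c)^n\Psi\|\asymp\|\Psi\|_n$ for a large constant $c$.

\subsection{The static dressing}

Fix $\sigma=\ep^{20}$. A subscript $\sigma$ means that $\hat\varphi$ is replaced by
$\hat\varphi_\sigma=\hat\varphi\,1_{|k|>\sigma}$. Duhamel's formula gives
\cite[proposition 1]{TT}
\begin{equation}\label{IR}
\|(e^{-itH/\ep}-e^{-itH_\sigma/\ep})\Psi\|
\le C|t|\sigma^{1/2}\ep^{-1}\|\Psi\|_1\le C\ep^5\|\Psi\|_1,\qquad |t|\le\ep^{-4}.
\end{equation}
Let $V=\exp(a(v_\sigma)-a^*(v_\sigma))$ and $f=i\nabla_xv_\sigma$, so that
\[
f_j=e_j\kappa\,\hat\varphi_\sigma\,(2|k|)^{-1/2}e^{-ik\cdot x_j}.
\]
Then $V^*a(k)V=a(k)-v_\sigma$ and $V^*\p V=\Pi:=\p+\ep A$, where
$A=a(f)+a^*(f)$. Since $V^*LV$ and $VLV^*$ have order $1$, the operators $V$ and
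$V^*$ have order $0$. From now on $h=\frac12\p^2+E_\sigma$. Note that
$E_\sigma-E=O(\sigma)$ in $C_b^\infty$. With the constant
$c_\ep=\frac{\ep^2}2\|f\|^2$ we have
\begin{equation}\label{K}
K:=V^*H_\sigma V-c_\ep=h+\Hf+\ep(I+I^*)+\tfrac{\ep^2}2:\!A^2\!:\,,
\end{equation}
where
\[
S(k)=\tfrac12(f\cdot\p+\p\cdot f),\qquad I=\int a^*(k)S(k)\,dk .
\]
Put $U_t=e^{-itK/\ep}$. The norms $\|(K+c)^n\Psi\|$ and $\|\Psi\|_n$ are
equivalent, so $U_t$ has order $0$ uniformly in $t$. The same holds for $\He$ on
$L^2(\R^{3N})$. We write $DB=\frac i\ep[K,B]$ and $\dot B=\frac i\ep[h,B]$. In
particular $Dx=\Pi$.

Let $\PP$ denote the polynomials in $\p$ with coefficients in $C_b^\infty$,
uniformly in $\ep$. Let $\mathcal A$ be the algebra generated by $\PP$ and the
components of $a^\#(\partial_x^\alpha f)$. A \emph{vertex} is a finite sum of terms
\[
\hat\varphi_\sigma(k)\,|k|^{-1/2}\,c(\kappa,|k|)\,e^{-ik\cdot x_l}B,
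\]
where $c$ is a polynomial with bounded coefficients and $B\in\mathcal A$. It is a
\emph{particle vertex} if $B\in\PP$. The letter $R$ always denotes a vertex.

For $B\in\mathcal A$, the operators $BR$, $RB$ and $[a(k),B]$ are vertices. The
commutator of $B$ with a particle vertex is $\ep$ times a vertex. The operators
$S$ and $\dot S$ are particle vertices, and
\[
DS=\dot S+\ep R_1
\]
for some vertex $R_1$.

Put
\[
\nu=|k|/\ep,\qquad \gamma=(1+\nu)^{-1}.
\]
Integrating over $|k|<\Lambda$, we have
\begin{equation}\label{ints}
\int\frac{\gamma\,dk}{|k|}\le C\ep,\qquad
\int\frac{\gamma^2dk}{|k|}\le C\ep^2\ell,\qquad
\int\frac{\gamma^2dk}{|k|^2}\le C\ep .
\end{equation}
Finally, $S(-k)=-S(k)^*$. When we reorder $S^*S$ and integrate, this symmetry
cancels the term of first order in $\ep$. Hence
\begin{equation}\label{darwin}
\He-h+\ep\int\nu^{-1}S^*S\,dk\in\ep^4\PP .
\end{equation}

\section{The approximate dressing operator}\label{s:dress}

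Define
\[
Y=\int\gamma\,a^*(k)S(k)\,dk,\qquad X=Y^*-Y,\qquad \beta(k)=a(k)+\gamma S(k).
\]
By \eqref{ints}, $\ep^{-1/2}X$ has order $1$, and $XQ_M=\Or(\ep\sqrt\ell)$ for
fixed $M$. Also $[X,a(k)]=\gamma S(k)$. Let $\zeta$ be the spectral projection
$1(L\le\ep^{-1/4})$. Then $\zeta X\zeta$ is bounded and skew-adjoint, and we set
\[
\W=\exp(\zeta X\zeta),\qquad \U=\W^*V^* .
\]
We also put
\[
Z=\int\gamma^2S^*S\,dk\in\ep^2\ell\,\PP,\qquad J=(1-Y-\tfrac12Z)Q_0 .
\]
The products $a(k_1)\cdots a(k_j)$ and $\beta(k_1)\cdots\beta(k_j)$ are abbreviated
as $a^j$ and $\beta^j$.

\begin{lemma}\label{l:W}
The operators $\W$ and $\W^*$ have order $0$. For fixed $j$ and $M$:
\begin{enumerate}
\item $\W=\sum_{i<j}X^i/i!+\Or(\ep^{j/2})$.
\item $(\W^{\pm1}-1)Q_M=\Or(\ep\sqrt\ell)$ and
$\W Q_0=J+\frac12Y^2Q_0+\Or(\ep^3\ell^{3/2})$.
\item In the norms with $n\ge0$, both $(\beta^j\W-\W a^j)Q_M$ and
$Q_M(\W^*\beta^j-a^j\W^*)$ are $\Or(\ep^3\ell)$.
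\end{enumerate}
\end{lemma}

\begin{proof}
On each $\HH^n$ the norm of $\zeta X\zeta$ is at most $C_n\ep^{1/4}$. So
$\exp(s\zeta X\zeta)$ has order $0$ for $|s|\le1$. Moreover $1-\zeta=\Or(\ep^i)$
for every $i$. Taylor's formula gives point 1. Point 2 follows by taking $j$
large, because $X^iQ_M=\Or((\ep\sqrt\ell)^i)$ and $X^2Q_0=(Y^2-Z)Q_0$.

For point 3, note that $X$ and $\W$ conserve the number of photons with
$|k|<\sigma$. The number of the other photons is at most $L/\sigma$. So in these
expressions each factor $a$ costs at most $\sigma^{-1/2}$, and we may replace $\W$
by a sufficiently long Taylor polynomial. As formal power series,
\[
e^Xae^{-X}=\beta+\sum_{i\ge1}\frac{\mathrm{ad}_X^i(\gamma S)}{(i+1)!}.
\]
The commutator of two particle vertices gains a factor $\ep$. Hence
$[X,\gamma S]=\Or(\ep^3\ell)$ on each sector of fixed photon number, and the claim
follows.
\end{proof}

\section{The dressed Hamiltonian}\label{s:ham}

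From \eqref{K} we get the pull-through formula
\begin{equation}\label{pull0}
a(k)K=(K+|k|)a(k)+\ep S+\ep^2f\cdot A .
\end{equation}
Since $[S,K]=i\ep DS$ and $\ep-|k|\gamma=\ep\gamma$, it implies
\begin{equation}\label{pull}
\beta(k)K=(K+|k|)\beta(k)+\ep\tilde T,
\end{equation}
where
\[
\tilde T=T+i\ep\gamma R_1+\ep f\cdot A,\qquad T=\gamma(S+i\dot S).
\]
Because $\ep=\gamma(|k|+\ep)$, the whole source $\tilde T$ is $\gamma$ times a
vertex.

The next proposition computes the Hamiltonian on the dressed vacuum. Every term
beyond $\He$ is either small or contains $\beta$.

\begin{proposition}\label{p:ham}
There is a symmetric particle operator $\Sigma=\Or(\ep^2)$ such that
\[
\ep^{-1}(J^*K-\He J^*)=Q_0\Sigma+Q_0\int T^*\beta\,dk+\mathcal Z .
\]
Here $\mathcal Z$ is a finite sum of terms of the forms
\[
\Or(\ep^3\ell),\qquad \Or(\ep\sqrt\ell)\int R^*\beta\,dk,\qquad
\Or(\ep)\int\gamma R^*\beta\,dk .
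\]
\end{proposition}

\begin{proof}
We compute $KJ-J\He$ from \eqref{K}, \eqref{darwin} and the identities
\begin{align*}
(h+\Hf)J-Jh&=-\int\gamma\,a^*(|k|S-i\ep\dot S)\,dk\,Q_0+\tfrac{i\ep}2\dot ZQ_0,\\
(I+I^*)J&=IQ_0-I(Y+\tfrac12Z)Q_0-\int\gamma S^*S\,dk\,Q_0,\\
:\!A^2\!:J&=a^*(f)^2Q_0+a^*(f)\cdot\Or(\ep\sqrt\ell).
\end{align*}
Taking adjoints, we find that $\ep^{-1}(J^*K-\He J^*)$ equals
\begin{multline*}
Q_0\Big[\int T^*a+\int(\nu^{-1}-\gamma)S^*S-\tfrac i2\dot Z-Y^*I^*
+\tfrac\ep2a(f)^2+\ep^{-1}(\He-h)Y^*\Big]\\
+\sum\Or(\ep^2\ell)\int R^*a+\Or(\ep^3\ell),
\end{multline*}
with particle vertices $R$ in the finite sum. Now substitute $a=\beta-\gamma S$.
The first three terms give $\int T^*\beta+\Sigma$, where
\[
\Sigma=\int\frac{S^*S}{\nu(1+\nu)^2}\,dk
+\frac i2\int\gamma^2(\dot S^*S-S^*\dot S)\,dk .
\]
The first integral is $\Or(\ep^2)$, since $dk/|k|=\ep^2\nu\,d\nu\,d\kappa$. In the
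second, the substitution $k\to-k$ turns $\dot S^*S$ into $\dot SS^*$. The integrand
becomes a commutator, so this integral is $\Or(\ep^3\ell)$.

For a particle vertex $R$, \eqref{ints} gives
\begin{equation}\label{subst}
\int R^*a=\int R^*\beta-\ep B\quad(B\in\PP),\qquad
\int\gamma R^*a=\int\gamma R^*\beta+\Or(\ep^2\ell).
\end{equation}
This handles the finite sum and the term $\ep^{-1}(\He-h)Y^*$. In $Q_0Y^*I^*$,
apply the first formula to $I^*$ and use $Q_0Y^*=\Or(\ep\sqrt\ell)$. What remains
is $\ep Q_0Y^*B$, to which the second formula applies. In $\ep\,a(f)^2$, apply the
first formula to the right factor, and then to $a(f)B$.
\end{proof}

\section{Local decay of the field}\label{s:dec}

We write $\|\Theta\|_{n,t}^2=\int_0^t\|\Theta_s\|_n^2\,ds$. Fix
$\eta\in C_0^\infty(\R)$ with $\eta=1$ on $[0,\Lambda]$. The first lemma says that
a photon passes a particle only once. It assumes no localization of the particles.

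\begin{lemma}\label{l:kato}
Let $0\le t\le\ep^{-2}$, and let $\kappa,\kappa'$ be unit vectors. Suppose that
$u_s\in L^2(d\rho_1\cdots d\rho_j;\HH)$, with $\rho_i\in\R$, solves
\[
i\partial_su=\ep^{-1}(K+\rho_1+\dots+\rho_j)u
+\eta(\rho_1)e^{-i\rho_1\kappa\cdot x_l}\Theta_s(\rho_2,\dots,\rho_j).
\]
Put $\Delta_n=\ep^{1/2}\|u_0\|_n+\ep\|\Theta\|_{n,t}$. For $n\in\mathbb Z$, any
indices $i,l'$ and any $r_0\in\R$,
\[
\ep^{1/2}\|u_t\|_n+\Big\|\int\eta(\rho_i)
e^{i\rho_i(\kappa'\cdot x_{l'}+r_0)}u\,d\rho_i\Big\|_{n,t}\le C_n\Delta_{n+4}.
\]
The same holds for negative times, and with $\He$ in place of $K$.
\end{lemma}

\begin{proof}
By density we may assume compact support in the $\rho_i$. Let $\xi(r_1,\dots,r_j)$
be the inverse Fourier transform of $u$. Put
\[
y_1=r_1-\kappa\cdot x_l,\qquad y_2=r_i-\kappa'\cdot x_{l'}-r_0,\qquad
w_\alpha=(y_\alpha+i)^{-1}.
\]
Up to a normalization constant in the source,
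\[
\ep\,\partial_s\xi=-iK\xi-(\partial_{r_1}+\dots+\partial_{r_j})\xi
-i\ep\,\check\eta(y_1)\check\Theta .
\]
Let $\xi_n=(K+c)^n\xi$. The commutator $[(K+c)^{\pm n},x]$ has order $\pm n$, and
$w_\alpha$ has order $0$. Therefore
$w_\alpha(K+c)^{\pm n}w_\alpha^{-1}$ has order $\pm n$, and
\[
\|w_\alpha\xi_n\|\asymp\|w_\alpha\xi\|_n,\qquad
\|w_\alpha\Pi\xi_n\|\le C\|w_\alpha\xi\|_{n+1}.
\]
In the same way,
$\|w_1^{-1}(K+c)^n\check\eta(y_1)\check\Theta\|\le C\|\Theta\|_n$.

Let $F=1+\sum_\alpha(\frac\pi2-\arctan y_\alpha)$. Then $1\le F\le1+2\pi$ and
\[
(\partial_{r_1}+\dots+\partial_{r_j})F=-|w_1|^2-|w_2|^2,\qquad
i[K,F]=\tfrac\ep2(\Pi\cdot\nabla_xF+\nabla_xF\cdot\Pi).
\]
Differentiate $\la\xi_n,F\xi_n\ra$ and integrate in time. With
$\Xi_n=\sum_\alpha\|w_\alpha\xi\|_{n,t}$ we obtain
\begin{equation}\label{flux}
\ep\|\xi_t\|_n^2+\Xi_n^2\le C(\Delta_n^2+\ep\,\Xi_n\Xi_{n+1}+\Xi_n\Delta_n).
\end{equation}
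Thus $\Xi_n\le C(\Delta_n+\ep\,\Xi_{n+1})$. Duhamel's formula gives the trivial
bound
\[
\Xi_n\le C(t^{1/2}\|u_0\|_n+t\|\Theta\|_{n,t})\le C\ep^{-3}\Delta_n .
\]
Three iterations give $\Xi_n\le C\Delta_{n+3}$. Then \eqref{flux} bounds
$\|u_t\|_n$.

Up to a constant and a Fourier transform in the other variables, the integral in
the statement is $\int\psi(y_2)w_2\xi\,dr_i$, with $\psi(y)=(y+i)\check\eta(-y)$.
The Fourier transform of $\psi$ is bounded and compactly supported, and
$e^{i\rho\kappa'\cdot x_{l'}}$ has order $0$ for bounded $\rho$. So the integral is
bounded by $C\,\Xi_n$.

For negative times reverse the sign of $\arctan$. The commutator bounds we used
also hold for $\He$.
\end{proof}

For a weight $\mu(|k|)$ put $[\mu]=\sup_{|k|<\Lambda}|k|^{1/2}|\mu|$. Thus
$[1]\asymp1$ and $[\gamma]\asymp\ep^{1/2}$.

\begin{proposition}\label{p:loc}
Let $0\le t\le\ep^{-2}$, and let $u$ solve
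\[
i\partial_su=\ep^{-1}(K+|k_1|+\dots+|k_j|)u+\mu(k_1)R(k_1)\Theta_s(k_2,\dots,k_j).
\]
There is an $m$ such that, for all $n\in\mathbb Z$:
\begin{enumerate}
\item If $u_0=0$, then $\|u_t\|_n\le C\ep^{1/2}[\mu]\,\|\Theta\|_{n+m,t}$. This
also holds for $\He$, and for negative times.
\item If $\mu,\mu'\in\{1,\gamma\}$ are not both $1$, then for any $i$ and any
vertex $R'$,
\[
\Big\|\int\mu'R'(k_i)^*u\,dk_i\Big\|_{n,t}
\le C[\mu']\big(\ep^{1/2}\|u_0\|_{n+m}+\ep[\mu]\,\|\Theta\|_{n+m,t}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $L^2(dk)$ with $L^2(d\rho\,d\kappa)$ by multiplication with $\rho=|k|$,
and fix the angles. The scalar factor of $\mu R$ becomes a function of $\rho$
bounded by $C[\mu]$. Such functions commute with the evolution. So lemma
\ref{l:kato} gives point 1, the contribution of $u_0$ to point 2, and point 2 for
$i\ne1$.

Let $i=1$ and $u_0=0$. The two scalar factors combine into
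$g=\rho\mu\mu'c(\rho)1_{[\sigma,\Lambda]}$, with a polynomial $c$. Split
$g=g_1+g_2$. Write $g_1$ as a superposition of the functions $e^{i\rho r_0}$ and
apply lemma \ref{l:kato}. Estimate the part $g_2$ trivially. This gives the bound
\[
C\big(\ep\|\hat g_1\|_{L^1}+\ep^{-2}\|g_2\|_{L^1}\big)\|\Theta\|_{n+m,t}.
\]
If $g$ has total variation $\vartheta$, mollification at scale $\ep^3$ makes the
bracket $O(\ep\ell\vartheta)$. For $\mu\mu'=\gamma$ we have $\vartheta=O(\ep)$,
which suffices.

For $\mu\mu'=\gamma^2$, let $q(\nu)=\nu(1+\nu)^{-2}1_{\nu>0}$. Then
$q\in H^1(\R)$, so $\hat q\in L^1$. The Fourier transform of
$\ep\,q(\rho/\ep)c(\rho)\eta(\rho)$ therefore has $L^1$ norm $O(\ep)$. This function
differs from $g$ by a function of total variation $O(\ep^2)$. So the bracket is
$O(\ep^2)$.
\end{proof}

When the relative coordinates are localized, there is also a pointwise estimate.
Call
\[
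C(k)=\hat\varphi_\sigma|k|^{-1/2}\sum_jB_j(\kappa,|k|)e^{ik\cdot x_j}
\]
\emph{localized} if $(\partial_\rho^nB_j)z^\alpha=\Or(1)$ for all $n$ and $\alpha$,
uniformly in $\kappa$ and $\rho$. Examples are $B_j=\Op(b_j)$ with $b_j$ smooth in
$\rho$ and bounded in $\CC$. Here a bounded set in $\CC$ has a common $R$ and
uniformly bounded derivatives.

\begin{lemma}\label{l:point}
Let $C$ be localized and let $R$ be a vertex. Define
\[
\mathsf F(\rho,\tau)=\rho\int_{S^2}C(\rho\kappa)U_\tau R(\rho\kappa)\,d\kappa,
\qquad 0\le\rho\le\Lambda,
\]
with $\hat\varphi_\sigma$ replaced by $(2\pi)^{-3/2}$. Then
$\partial_\rho^n\mathsf F=\Or((1+|\tau|)^n)$ at fixed $\rho$. If a function $g$ has
supremum and total variation at most $\vartheta$, then for every $n$
\begin{equation}\label{kernel}
\int_0^\Lambda g(\rho)e^{-i\rho\tau/\ep}\mathsf F(\rho,\tau)\,d\rho
=\Or\Big(\frac{\ep\vartheta}{\ep+|\tau|}+\ep^n\vartheta\Big).
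\end{equation}
\end{lemma}

\begin{proof}
Write
\[
e^{ik\cdot x_j}U_\tau e^{-ik\cdot x_l}
=e^{ik\cdot(x_j-x_l)}\,\big(e^{ik\cdot x_l}U_\tau e^{-ik\cdot x_l}\big).
\]
Derivatives of the first factor give powers of $z$, which $B_j$ absorbs.
Derivatives of the second give iterated commutators of $x_l$ with $U_\tau$. These
are controlled by $[x_l,U_\tau]=\int_0^\tau U_{\tau-s}\Pi_lU_s\,ds$ and
$[x,\Pi]=i\ep$.

For $|\tau|\le1$, \eqref{kernel} follows from the trivial bound or from one
integration by parts. For $|\tau|\ge1$, an integration by parts gives
$\Or(\ep\vartheta/|\tau|)$, plus $\ep$ times the same integral with
$\tau^{-1}\partial_\rho\mathsf F$ in place of $\mathsf F$. This function obeys the
same bounds as $\mathsf F$, so we can iterate.
\end{proof}

\section{The effective dynamics}\label{s:eff}

Put $\delta=\ep\sqrt{1+|t|}$. The bounds \eqref{A}--\eqref{B3} are trivial for
$|t|>\ep^{-2}$, so we assume $|t|\le\ep^{-2}$.

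\subsection{Adiabatic invariance}

\begin{theorem}\label{t:inv}
Uniformly in $M$, $[\W^*U_t\W,Q_M]=\Or(\sqrt{M+1}\,\delta)$.
\end{theorem}

\begin{proof}
By \eqref{pull} and point 1 of proposition \ref{p:loc},
\begin{equation}\label{duh}
\beta U_t-e^{-it\nu}U_t\beta
=-i\int_0^te^{-i(t-s)\nu}U_{t-s}\tilde TU_s\,ds=\Or(\ep\sqrt{|t|}).
\end{equation}
Let $\tilde U_t=(1-X)U_t(1+X)$. Then $\tilde U_t^*=\tilde U_{-t}$, and
$\W^*U_t\W=\tilde U_t+\Or(\ep)$ by lemma \ref{l:W}. We have
\[
a(1-X)=(1-X)\beta+X\gamma S,\qquad \beta(1+X)=(1+X)a+\gamma SX .
\]
The last term in each identity is $\Or(\ep^{3/2}\sqrt\ell)$. Hence
\begin{equation}\label{inter}
a\tilde U_t=e^{-it\nu}\tilde U_ta+\mathcal E_t,\qquad \mathcal E_t=\Or(\delta),
\end{equation}
and $\mathcal E_t$ vanishes for $|k|>\Lambda$.

Regard $a$ as a map from $\HH$ to $L^2(dk;\HH)$. The number operator is then
$\NN=a^*a$. Combining \eqref{inter} with the adjoint of \eqref{inter} at time $-t$
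gives, between vectors with finitely many photons,
\[
[\NN,\tilde U_t]=a^*\mathcal E_t-\mathcal E_{-t}^*a .
\]
Therefore
\[
Q_M^\perp\tilde U_tQ_M
=Q_M^\perp(\NN-M)^{-1}(a^*\mathcal E_t-\mathcal E_{-t}^*a)Q_M .
\]
Since $\sqrt n/|n-M|\le\sqrt{M+1}$ for $n\ne M$, this is
$\Or(\sqrt{M+1}\,\delta)$. The block $Q_M\tilde U_tQ_M^\perp$ is the adjoint of the
same expression at time $-t$.
\end{proof}

The operators $\U$, $\U^*$ and $Q_M$ have order $0$, and $L^m\chi(H)$ is bounded
for every $m$. So theorem \ref{t:inv} and \eqref{IR} prove \eqref{A}.

\subsection{The Darwin dynamics}

\begin{theorem}\label{t:diag}
For every $M$ and $n\ge0$ there are $C$ and $m$ such that, for $\Phi=Q_M\Phi$,
\[
\big\|(1+\p^2)^n\big(Q_M\W^*U_t\W-e^{-it(\He+\Hf)/\ep}\big)\Phi\big\|
\le C\delta^2\|\Phi\|_m .
\]
\end{theorem}

\begin{proof}
We take $t\ge0$; the other sign is identical. Only norms with $n\ge0$ occur, and we
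suppress the factor $\|\Phi\|_m$. Put $\Psi_t=U_t\W\Phi$ and
$\Psi^j_t=\beta^j\Psi_t$. The idea is to remove the $M$ photons with $\beta^M$ and
then to apply proposition \ref{p:ham}.

\emph{Step 1: the equation for $\Psi^j$.} Apply \eqref{pull} $j$ times, and commute
each factor $\tilde T$ to the left. This gives
\begin{equation}\label{hier}
i\partial_t\Psi^j=\ep^{-1}\Big(K+\sum_i|k_i|\Big)\Psi^j
+\sum_iT(k_i)\Psi^{j-1}+\ep\,\mathcal S^j .
\end{equation}
In the $i$th summand, $\Psi^{j-1}$ depends on the variables other than $k_i$. The
remainder $\mathcal S^j$ is a finite sum of terms
\begin{equation}\label{multi}
\prod_{i\in\mathcal I}\mu_iR_i(k_i)\;\Psi^{j-|\mathcal I|},\qquad
\emptyset\ne\mathcal I\subset\{1,\dots,j\},\quad \mu_i\in\{1,\gamma\}.
\end{equation}
The factor $\ep$ in front of $\mathcal S^j$ is present because $\tilde T-T$ carries
one, $[a,T]=0$, and $[S,T]$ gains one.

Every source in \eqref{hier} has weight $\gamma$ in some variable. By point 1 of
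proposition \ref{p:loc} and induction, $\Psi^j_t=\Or(1)$ for all $j$. By lemma
\ref{l:W}, $\Psi^{M+1}_0=\Or(\ep^3\ell)$. Applying point 2 of the proposition to
$\Psi^{M+1}=\beta\Psi^M$ gives
\begin{equation}\label{loc}
\Big\|\int\gamma R^*\beta\Psi^M\Big\|_{n,t}\le C\ep\,\delta,\qquad
\Big\|\int R^*\beta\Psi^M\Big\|_{n,t}\le C\ep^{1/2}\delta .
\end{equation}
For $j<M$ the initial datum $\Psi_0^{j+1}$ is only $\Or(1)$. In that case point 2
and \eqref{subst} give
\begin{equation}\label{loc2}
\|a(\partial^\alpha f)\Psi^j\|_{n,t}\le C(\ep^{1/2}+\delta).
\end{equation}

\emph{Step 2: the components of $\Psi^j$.} By lemma \ref{l:W},
\[
Q_i\W^*\Psi^j_t=a^jQ_{i+j}\W^*\Psi_t+\Or(\ep^3\ell).
\]
If $i+j\ne M$, this is $\Or(\delta)$ by theorem \ref{t:inv}, and hence
$Q_i\Psi^j_t=\Or(\delta\sqrt\ell)$. Now use the expansion of $Q_0\W^*$ in lemma
\ref{l:W}, together with $Q_0Y^{*2}=\Or(\ep^2\ell)Q_2$. We obtain
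\begin{equation}\label{ident}
J^*\Psi^M_t=Q_0a^M\W^*\Psi_t+\Or(\ep\ell^{3/2}\delta^2),\qquad
J^*\Psi^{j}_t=\Or(\delta)\quad(j<M).
\end{equation}

\emph{Step 3: the equation for $J^*\Psi^M$.} By proposition \ref{p:ham} and
\eqref{hier},
\begin{multline}\label{master}
\Big(i\partial_t-\ep^{-1}\Big(\He+\sum_i|k_i|\Big)\Big)J^*\Psi^M
=\Big(Q_0\Sigma+Q_0\int T^*\beta+\mathcal Z\Big)\Psi^M\\
+\sum_iJ^*T(k_i)\Psi^{M-1}+\ep J^*\mathcal S^M .
\end{multline}
We show that each term on the right contributes $\Or(\delta^2)$ to Duhamel's
formula.

By \eqref{loc} and the Cauchy--Schwarz inequality in time, the terms $\Sigma$ and
$\int T^*\beta$ contribute $\Or(\delta^2)$. The term $\mathcal Z$ contributes
$\Or(\sqrt{\ep\ell}\,\delta^2)$.

Next, $[J^*,T]=\Or(\ep^3\ell)$, which is negligible. The source $TJ^*\Psi^{M-1}$
contributes $\Or(\ep\sqrt t\,\delta)$, by \eqref{ident} and point 1 of proposition
\ref{p:loc} for $\He$.

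Finally, consider a term \eqref{multi} in $\ep J^*\mathcal S^M$. Move the factors
$e^{-ik_i\cdot x_l}$ to the left; this only produces polynomials in $\ep k_i$. By
point 1 of proposition \ref{p:loc}, the contribution is bounded by a sum of terms
\[
C\ep^{3/2}\big(\|Q_0B\Psi^j\|_{n,t}+\ep\sqrt{\ell t}\,\big),\qquad
B\in\mathcal A,\quad j<M .
\]
Normal ordering writes $Q_0B$ as $\Or(1)Q_0$ plus terms
$\Or(1)a(\partial^\alpha f)$. By step 2 and \eqref{loc2}, the bound is at most
\[
C\ep^{3/2}\big(\delta\sqrt{\ell t}+\ep^{1/2}+\delta\big)\le C\delta^2 .
\]

It remains to use \eqref{ident} at times $0$ and $t$. The map $Q_0a^M/\sqrt{M!}$
identifies a vector in $Q_M\HH$ with its wave function, so the theorem follows.
\end{proof}

\begin{proof}[Proof of \eqref{B1}--\eqref{B3}]
By \eqref{IR}, theorem \ref{t:inv} and theorem \ref{t:diag},
\[
e^{itc_\ep/\ep}\U\Psi(t)=e^{-it(\He+\Hf)/\ep}\U\Psi+\Theta_1+\Theta_2,
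\]
where $\|\Theta_1\|\le C\delta^2\|\Psi\|_m$, $\|\Theta_2\|\le C\delta\|\Psi\|_m$
and $Q_M\Theta_2=0$. This proves \eqref{B1}. Cross terms between different photon
numbers vanish under $\tr_{\mathscr F}$, which proves \eqref{B2}.

For \eqref{B3} we use the product formula of the operator-valued Weyl calculus
\cite[appendix A]{Te2}, as in \cite{TT}. Each derivative of $V(x)$ is bounded
relative to a power of $\Hf$, uniformly in $\sigma$. Hence, in
$\mathcal L(\HH^m,\HH)$,
\[
V^*\Op(b)V=\Op(b)+\ep B_1+O(\ep^2),\qquad B_1=\Op(A\cdot\nabla_pb).
\]
By \eqref{ints}, $[\Op(b),X]=\Or(\ep^{3/2})$ and $[B_1,X]=\Or(\ep)$. Therefore
\[
\U\Op(b)\U^*=\Op(b)+\ep B_1+[\Op(b),X]+O(\ep^2).
\]
The two middle terms are $\Or(\ep)$ and change the photon number by one. By theorem
\ref{t:inv} their expectation is $O(\ep\delta)$. Now \eqref{B3} follows from
\eqref{B2}.
\end{proof}

\subsection{Optimality}

We need the Helffer--Robert functional calculus \cite[chapter 8]{DS}. For
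$\chi\in C_0^\infty(\R)$ and any $n$, it gives $\chi(\He)=\Op(b)+\Or(\ep^n)$. Here
$b=\chi(h)+O(\ep)$ in $C_b^\infty$, and $b$ is supported where $h$ is close to
$\mathrm{supp}\,\chi$. If $\mathrm{supp}\,\chi\subset(-\infty,E_{\rm ion})$, then
$b$ is bounded in $\CC$.

\begin{theorem}\label{t:opt}
Let $N=2$, $e_1e_2>0$ and $e_1\ne e_2$. There are normalized $\psi=\Or(1)$ such
that $\Psi=\U^*(\psi\otimes\Omega)$ satisfies \eqref{C1} and \eqref{C2}.
\end{theorem}

\begin{proof}
\emph{Step 1: the state.} As a function of $z=x_1-x_2$, the potential $E$ has a
unique, nondegenerate global minimum $E_0<E_{\rm ion}$, at $z=0$. Choose
$0<\theta<1$ so small that $E_0+2\theta<E_{\rm ion}$ and the set
$\{E\le E_0+2\theta\}$ contains no other critical point.

The total momentum $\hat P=\p_1+\p_2$ commutes with $\He$. Testing with a coherent
state shows that the restriction of $\He$ to $|\hat P|\le\theta$ has a spectral
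point $\lambda=E_0+\theta+o(1)$. Take $\psi$ in this subspace, with spectral
support within $\ep^{10}$ of $\lambda$. By the functional calculus, $\psi$ is
localized in $\{E\le E_0+2\theta\}$ up to $\Or(\ep^n)$.

We claim that $\|\ddot d\,\psi\|\ge c$. Here $\ddot d=-(e_1-e_2)\nabla_zE$ and
$h=\hat P^2/4+\hat q^2+E_\sigma$, with $\hat q=-i\ep\nabla_z$. The commutator of
$\He$ with $z\cdot\hat q$ gives the virial identity
$2\la\hat q^2\ra=\la z\cdot\nabla E\ra+o(1)$. If $\|\nabla E\,\psi\|\to0$ along a
sequence, then $\la\hat q^2\ra\to0$ and $\la E\ra\to E_0$. This forces
$\lambda\le E_0+\theta^2/4+o(1)$, a contradiction.

Let $\hat\nu=(\lambda-\He)/\ep$. Let $\mathfrak m$ be its spectral measure in
$\dot d\,\psi$, summed over the three components. Commuting with $\He$ gives
$\hat\nu\dot d\,\psi=i\ddot d\,\psi+o(1)$ and $\hat\nu^2\dot d\,\psi=O(1)$. Thus
\[
\int\nu\,d\mathfrak m=\tfrac i2\la[\dot d,\ddot d\,]\ra+o(1)=o(1),\qquad
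\int\nu^2d\mathfrak m\ge c,\qquad \int(1+\nu^4)\,d\mathfrak m\le C .
\]
By H\"older's inequality $\int|\nu|\,d\mathfrak m\ge c$, and so
$\int_{\nu>0}\nu\,d\mathfrak m\ge c$. Hence there is a fixed
$g\in C_0^\infty((0,\infty))$, with $0\le g\le1$, such that
$\int g(\nu)\nu\,d\mathfrak m\ge c$.

\emph{Step 2: the transition probability.} Let $1\le t\le\ep^{-2}$. Put
\[
\Psi_t=U_t\W(\psi\otimes\Omega),\qquad
\Phi_t=e^{-i\lambda t/\ep}\psi\otimes\Omega,\qquad
p(t)=\|Q_0^\perp\W^*\Psi_t\|^2 .
\]
By theorem \ref{t:diag},
\[
p(t)=2\,\re\big(1-\la\Phi_t,\W^*\Psi_t\ra\big)+O(\delta^4).
\]
We compute the overlap from \eqref{ident}, \eqref{master} and \eqref{duh}, with
$M=0$. In the term $\Sigma$ and in the source of \eqref{duh} we replace $\Psi_s$ by
$\Phi_s$. The difference is $\Or(\delta+\ep\sqrt\ell)$. We also replace $\tilde T$
by $T$. The errors are bounded by point 2 of proposition \ref{p:loc}. The symmetric
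operator $\Sigma$ then drops out of the real part, and
\begin{equation}\label{pt}
p(t)=\int dk\,\Big\|\int_0^te^{is\nu}U_{-s}T\Phi_s\,ds\Big\|^2
+O\big(\delta^2(\delta+\ep^{1/2}\ell)\big).
\end{equation}
Inserting $g(\nu)$ decreases the integral. It then becomes
$\ep^2\int_{-t}^t(t-|\tau|)\mathcal K(\tau)\,d\tau$, where
\begin{align*}
\mathcal K(\tau)&=\int\frac{g(\nu)\nu}{(1+\nu)^2}\,e^{-i\nu\tau}F(\ep\nu,\tau)\,d\nu,\\
F(\rho,\tau)&=e^{i\lambda\tau/\ep}\rho\int
\la(S+i\dot S)\Phi_0,U_\tau(S+i\dot S)\Phi_0\ra\,d\kappa .
\end{align*}
Since $\psi$ is localized, lemma \ref{l:point} gives
$|\partial^n_\rho F|\le C(1+|\tau|)^n$, after a negligible change of $\psi$. Three
integrations by parts yield
$|\mathcal K(\tau)|\le C((1+|\tau|)^{-1}+\ep)^3$.

For bounded $\tau$ we may replace $\ep\nu$ by $0$. By theorems \ref{t:inv} and
\ref{t:diag} we may also replace $U_\tau$ by $e^{-i\tau\He/\ep}$. This gives
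\[
F(\ep\nu,\tau)=\frac1{12\pi^2}\int(1+\nu')^2e^{i\nu'\tau}d\mathfrak m(\nu')+o(1).
\]
By Fourier inversion, as $\ep\to0$ and $t\to\infty$,
\[
\int_{-t}^t\Big(1-\frac{|\tau|}t\Big)\mathcal K(\tau)\,d\tau
=\frac1{6\pi}\int g(\nu)\nu\,d\mathfrak m+o(1).
\]
Together with \eqref{pt} and \eqref{IR}, this proves \eqref{C1}.

\emph{Step 3: the purity.} Let $t=\tau\ep^{-2}$, $\tilde\Psi=\W^*\Psi_t$ and
$\pi_\psi=|\psi\ra\la\psi|$. We claim that
$\|\pi_\psi Q_0^\perp\tilde\Psi\|\to0$.

We have $[K,X]=-\ep(I+I^*)+\Or(\ep^{3/2})$, and so
$\W^*K\W=\He+\Hf+\Or(\ep^{3/2})$. Conservation of $K$ then gives
$\|\Hf\pi_\psi\tilde\Psi\|=O(\ep^{3/2})$. Thus the part of $\pi_\psi\tilde\Psi$
with $\Hf\ge\ep^{5/4}$ tends to zero.

On the rest of $Q_0^\perp\tilde\Psi$ there is a photon with $|k|<\ep^{5/4}$. Repeat
the derivation of \eqref{inter} with the weight $\mu=\gamma1_{|k|<\ep^{5/4}}$, for
which $[\mu]^2\le\ep^{5/4}$. It shows that such a photon has probability
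$O(\ep^{9/4}t+\ep^2)=o(1)$. This proves the claim.

Up to $o(1)$, we have $\omega_{\rm d}(t)=|\psi'\ra\la\psi'|+\omega'$. Here
$\|\psi'\|^2=1-p$, $\omega'\ge0$ and $\tr\,\omega'=p$. By theorem \ref{t:diag},
$\psi'=\psi+O(\tau)$ up to a phase. By the claim, $\la\psi,\omega'\psi\ra=o(1)$.
Since $c\tau\le p\le C\tau$, we obtain
\[
\tr\,\omega_{\rm d}(t)^2\le1-2p+C\tau^2+o(1).
\]
This gives \eqref{C2}, after decreasing $c$.
\end{proof}

\section{Radiation reaction}\label{s:rad}

At third order the infrared tail of the initial cloud matters. We therefore use
the full first order cloud, as in \cite{TT}. Let
\[
\beta_0(k)=a(k)+S(k)/\nu .
\]
A family of unit vectors $\Psi_0$ is a \emph{comoving dressed vacuum} if
\[
\Psi_0=\Or(1),\qquad \beta_0\Psi_0=\Or(\ep^3\ell).
\]
Such states exist for every normalized $\psi=\Or(1)$. Put
$Y_0=\int\nu^{-1}a^*S\,dk$, and normalize
$\sum_{n\le3}(-Y_0)^n(\psi\otimes\Omega)/n!$. On each photon sector, $Y_0$ and
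$S/\nu$ are $\Or(\ep\sqrt\ell)$, and their commutator is $\Or(\ep^3\ell)$. So
$\beta_0\Psi_0=\Or(\ep^3\ell+\ep^4\ell^2)$.

In this section $\Psi_t=U_t\Psi_0$ and $\la B\ra_t=\la\Psi_t,B\Psi_t\ra$. For
bounded $B$ this agrees with the notation of the introduction up to $O(\ep^5)$, by
\eqref{IR}. Define
\[
\mathcal Rb=\frac1{12\pi}\,\ddot d\cdot\sum_je_j\nabla_{x_j}b .
\]

\begin{theorem}\label{t:rad}
Let $\Psi_0$ be a comoving dressed vacuum. Let $b_s$ and $\partial_sb_s$ be bounded
in $\CC$, and put $O_s=\Op(b_s)$. For $0\le t\le\ep^{-4}$,
\[
\la O_t\ra_t-\la O_0\ra_0=\int_0^t\Big\la\partial_sO_s+\frac i\ep[\He,O_s]
+\ep^3\Op(\mathcal Rb_s)\Big\ra_s\,ds+r(t),
\]
where $|r(t)|\le C\ep^3\min\{\ep\ell\,e^{Ct},\,(1+t)/\ell\}$.
\end{theorem}

\begin{proof}
We may assume that $b$ is real. Put $\Gamma(k)=\frac i\ep[S(k)^*,O]$. By \eqref{K},
\begin{equation}\label{heis}
\frac d{dt}\la O\ra=\Big\la\partial_tO+\frac i\ep[h,O]\Big\ra
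+2\ep\,\re\int\la\Gamma a\ra\,dk+\frac{i\ep}2\la[:\!A^2\!:,O]\ra .
\end{equation}
Conjugation by $e^{ik\cdot x_j}$ shifts a symbol by $\ep k$ in $p_j$. So $\Gamma$ is
localized, with coefficients in $\Op(\CC)$. The operators $\partial_t\Gamma$ and
$D\Gamma$ are localized too.

\emph{Step 1: the field.} By \eqref{pull0},
\[
\beta_0K=(K+|k|)\beta_0+\ep\big(i\nu^{-1}\dot S+i\ep\nu^{-1}R_1+\ep f\cdot A\big).
\]
Hence
\[
a\Psi_t=-\nu^{-1}S\Psi_t+\alpha^0+\alpha^1+\alpha^2+\alpha^3 .
\]
Here $\alpha^0=e^{-it\nu}U_t\beta_0\Psi_0$, and $\alpha^1,\alpha^2,\alpha^3$ are the
Duhamel integrals of the three sources. In particular,
\[
\alpha^1=\nu^{-1}\int_0^te^{-i\nu\tau}U_\tau\dot S\,\Psi_{t-\tau}\,d\tau .
\]
Let $C$ be localized. Apply \eqref{kernel}, with $g$ equal to $\ep$, $\ep^2$ or
$\ep\rho$ on $[\sigma,\Lambda]$, and integrate over $\tau$. For $\alpha^0$ use the
Cauchy--Schwarz inequality. We get
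\begin{equation}\label{alphas}
\int C\alpha^1,\ \int C\alpha^3=\Or(\ep^2\ell);\qquad
\int C\alpha^0,\ \int C\alpha^2,\ \int\nu^{-1}C\alpha^3=\Or(\ep^3\ell).
\end{equation}

Let $\vartheta(z)$ be a smooth, compactly supported cutoff. Let $g_1,g_2$ be
vertices with $B=1$. From \eqref{alphas} we obtain
\begin{equation}\label{aa}
\vartheta\,a(g_1)\Psi_t=\Or(\ep),\qquad
\vartheta\,a(g_1)a(g_2)\Psi_t=\Or(\ep^2\ell).
\end{equation}
For the second bound, first expand $a(g_2)\Psi_t$. Its static part is
$\ep B\Psi_t$ with $B\in\PP$. Then expand $a(g_1)$, using that
$\vartheta\,\bar g_1B$ is localized.

\emph{Step 2: the Darwin term and the quadratic term.} The static part
$-\nu^{-1}S\Psi_t$ contributes
\[
-2\ep\,\re\int\nu^{-1}\la\Gamma S\ra\,dk
=-i\Big\la\Big[\int\nu^{-1}S^*S\,dk,\,O\Big]\Big\ra
\]
to \eqref{heis}. By \eqref{darwin}, this turns $h$ into $\He$, up to $O(\ep^4)$. The
terms $\alpha^0$ and $\alpha^2$ contribute $O(\ep^4\ell)$.

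In $[:\!A^2\!:,O]$, expand the shifted symbols in $\ep k$ and $\ep k'$, with a
remainder of third order. The terms of order zero cancel. So, up to $O(\ep^4)$,
the last term of \eqref{heis} is $\ep^2$ times a finite sum of expectations of
\[
\Op(b')a(g_1)a(g_2),\qquad a^*(g_1)\Op(b')a(g_2)
\]
and their adjoints, with $b'$ bounded in $\CC$. For a suitable cutoff,
$\Op(b')=\vartheta\Op(b')\vartheta+\Or(\ep^n)$. By \eqref{aa}, the last term of
\eqref{heis} is $O(\ep^4\ell)$.

\emph{Step 3: the term $\alpha^3$.} The equation
$i\partial_t\alpha^3=(K/\ep+\nu)\alpha^3+\ep f\cdot A\Psi_t$ gives
\begin{multline*}
\int\la\Psi_t,\Gamma\alpha^3\ra
=i\frac d{dt}\int\nu^{-1}\la\Psi_t,\Gamma\alpha^3\ra
-i\int\nu^{-1}\la\Psi_t,(D\Gamma+\partial_t\Gamma)\alpha^3\ra\\
-\ep\int\nu^{-1}\la\Gamma f\cdot A\ra .
\end{multline*}
By \eqref{alphas}, the first two integrals on the right are $O(\ep^3\ell)$. The
last term is $\ep^2\la\Op(b')\cdot A\ra$, with $b'$ bounded in $\CC$. It is
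$O(\ep^3)$, by \eqref{aa} and $[\Op(b'),a^*(f)]=\Or(\ep)$. Thus $\alpha^3$
contributes $O(\ep^4\ell(1+t))$ to the time integral of \eqref{heis}.

\emph{Step 4: short time lags.} Up to a negligible error from $|k|<\sigma$, the
contribution of $\alpha^1$ to \eqref{heis} is
\[
\mathcal M(t)=2\ep^2\,\re\int_0^td\tau\int_0^\Lambda e^{-i\rho\tau/\ep}F\,d\rho,
\qquad
F(\rho,\tau)=\rho\int\la\Gamma\,U_\tau\dot SU_{-\tau}\ra_t\,d\kappa .
\]
Let $q$ be a symbol whose derivatives are bounded by a fixed power of $1+|p|$. By
\eqref{K}, $D\,\Op(q)=\Op(\{h,q\})+\Or(\ep)$. The derivatives of $\phi_\tau$ grow
at most exponentially. Duhamel's formula therefore gives an Egorov theorem for the
full dynamics:
\begin{equation}\label{egorov}
U_\tau\Op(q)U_{-\tau}=\Op(q\circ\phi_{-\tau})+\Or(\ep e^{C|\tau|}).
\end{equation}
Let $s=f\cdot p$ be the symbol of $S$, let $\dot s=\{h,s\}$, and put
\[
F_{\rm cl}(\rho,\tau)=\Big\la\Op\Big(\rho\int\{\bar s,b\}\,
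(\dot s\circ\phi_{-\tau})\,d\kappa\Big)\Big\ra_t .
\]
By \eqref{egorov}, $F-F_{\rm cl}=O(\ep e^{C\tau})$. The same bound holds for the
$\rho$-derivative. Indeed, differentiating the exponentials produces the factor
\[
x_j-U_\tau x_lU_{-\tau}=x_j-x_l+\int_0^\tau U_{\tau'}\Pi_lU_{-\tau'}\,d\tau' .
\]
The first part is absorbed by $\Gamma$, and \eqref{egorov} applies to the second.

Let $\tau_0=\min(t,c\ell)$, with $c$ so small that $e^{C\tau_0}\le\ep^{-1/2}$. One
integration by parts in $\rho$ shows that replacing $F$ by $F_{\rm cl}$ on
$[0,\tau_0]$ changes $\mathcal M$ by $O(\ep^4\ell e^{C\tau_0})$.

By the symmetry $\kappa\to-\kappa$, the function $F_{\rm cl}$ is real and extends
to a smooth even function of $\rho$. Each of its derivatives is $O(e^{C\tau})$. We
claim that
\[
\int_0^{\tau_0}\!d\tau\int_{-\Lambda}^\Lambda e^{-i\rho\tau/\ep}F_{\rm cl}\,d\rho
=\pi\ep F_{\rm cl}(0,0)
+O\Big(\ep^2\ell e^{C\tau_0}+\frac{\ep^2}{\ep+\tau_0}\Big).
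\]
To see this, write $F_{\rm cl}(\rho,\tau)=F_{\rm cl}(\rho,0)+\tau F_1(\rho,\tau)$.
The first summand gives the Dirichlet integral
\[
\ep\int_{-\Lambda}^\Lambda F_{\rm cl}(\rho,0)\,\frac{\sin(\rho\tau_0/\ep)}\rho\,d\rho .
\]
In the second, integrate by parts in $\rho$, which gains a factor $\ep$. The
boundary terms oscillate in $\tau$ and gain another $\ep$. The remaining integral
gains $\ep\ell$ by a second integration by parts in $\rho$. This proves the claim.

Since $\int\kappa\otimes\kappa\,d\kappa=4\pi/3$,
\[
\pi F_{\rm cl}(0,0)=\pi\,\frac1{2(2\pi)^3}\,\frac{4\pi}3\,
\Big\la\Op\Big(\ddot d\cdot\sum_je_j\nabla_{x_j}b\Big)\Big\ra_t
=\la\Op(\mathcal Rb)\ra_t .
\]

\emph{Step 5: long time lags.} Let $t>c\ell$ and $\tau\ge c\ell$. Integrate by
parts in $\rho$, and apply the argument for \eqref{kernel} to
$\tau^{-1}\partial_\rho F$. This gives
\[
\int_0^\Lambda e^{-i\rho\tau/\ep}F\,d\rho
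=\frac{\ep}{i\tau}\big(F(0,\tau)-e^{-i\Lambda\tau/\ep}F(\Lambda,\tau)\big)
+O\Big(\frac{\ep^2}\tau+\ep^6\Big).
\]
Since $D\dot S$ is a vertex, $\partial_\tau F(\Lambda,\tau)$ is bounded. An
integration by parts in $\tau$ shows that the term at $\rho=\Lambda$ contributes
$O(\ep^4\ell)$ to $\mathcal M$.

At $\rho=0$ we have $F(0,\tau)=\la B\cdot U_\tau\ddot d\,U_{-\tau}\ra_t$, with
$B=\Or(1)$ independent of $\tau$. Now $\ddot d=D\dot d+\Or(\ep)$. So, up to
$O(\ep)$, $F(0,\tau)$ is the $\tau$-derivative of a bounded function. Therefore
\[
\int_{c\ell}^tF(0,\tau)\frac{d\tau}\tau=O(\ell^{-1}+\ep\ell).
\]

Steps 4 and 5 together give
\[
\mathcal M(t)=\ep^3\la\Op(\mathcal Rb)\ra_t
+O\Big(\ep^4\ell e^{C\tau_0}+\frac{\ep^4}{\ep+t}+\frac{\ep^3}\ell1_{t>c\ell}\Big).
\]
Integrating \eqref{heis} in time proves the theorem, once $C$ is chosen larger
than $1/c$.
\end{proof}

\begin{proof}[Proof of \eqref{D1} and \eqref{D2}]
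For bounded times the flows $\phi_t$ and $\phi_t^\ep$ preserve bounded sets in
$\CC$. The Moyal bracket contains only even powers of $\ep$. Solving one transport
equation, we therefore find symbols $b_s=b\circ\phi_{t-s}+\ep^2b_s^{(2)}$, bounded
in $\CC$, with $b_t=b$ and
\[
\partial_sO_s+\frac i\ep[\He,O_s]=O(\ep^4)
\]
in operator norm. Hence $O_0=e^{it\He/\ep}\Op(b)e^{-it\He/\ep}+O(\ep^4)$. By
\eqref{egorov},
\[
\ep^3\int_0^t\la\Op(\mathcal Rb_s)\ra_s\,ds
=\Big\la\Op\Big(\ep^3\int_0^t\big(\mathcal R(b\circ\phi_{t-s})\big)\circ\phi_s\,ds
\Big)\Big\ra_0+O(\ep^4).
\]
The vector field of \eqref{AL} is the Hamiltonian one plus $\ep^3\mathcal R$. So
the symbol on the right equals $b\circ\phi^\ep_t-b\circ\phi_t+O(\ep^6)$. Theorem
\ref{t:rad} now gives \eqref{D1}.

For \eqref{D2}, choose $b$ with $\chi(\He)=\Op(b)+\Or(\ep^{10})$. Then the
commutator with $\He$ in theorem \ref{t:rad} is negligible. Finally,
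\[
\mathcal R\,\chi(h)=\frac1{12\pi}\chi'(h)\,\ddot d\cdot\sum_je_j\nabla_{x_j}E
=-\frac1{12\pi}\chi'(h)|\ddot d|^2 .\qedhere
\]
\end{proof}

\end{document}
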